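\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ed{{\rm d}}
\def\eD{{\rm D}}
\def\e{{\rm e}}
\def\w{\wedge}
\def\R{\mathbb{R}}
\def\Ecal{\mathcal{E}}
\def\Dcal{\mathcal{D}}
\def\Lcal{\mathcal{L}}
\def\lie{\mathfrak{l}}
\def\<{\langle}
\def\>{\rangle}

\title[A normal form for Monge--Amp\`ere systems]
{A normal form for hyperbolic Monge--Amp\`ere systems with $S_1=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Hu showed, with the help of computer algebra, that hyperbolic
Monge--Amp\`ere systems whose invariant $S_1$ vanishes depend locally on $2$
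functions of $3$ variables, and that those of cohomogeneity at most one are
linear. We give short proofs that can be checked by hand. The condition $S_1=0$
makes the other invariant $S_2$ a closed decomposable $2$-form. The Poincar\'e
lemma along its kernel then gives a normal form in which the arbitrary
functions appear explicitly.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Monge--Amp\`ere equation for a function $z(x,y)$ has the form
\begin{equation}\label{MAE}
 c_0(z_{xx}z_{yy}-z_{xy}^2)+c_1z_{xx}+c_2z_{xy}+c_3z_{yy}+c_4=0,
 \qquad c_i=c_i(x,y,z,z_x,z_y).
\end{equation}
Its solutions lift to integral surfaces of a differential ideal $\Ecal$ on a
contact $5$-manifold $M$. When the equation is hyperbolic, giving $\Ecal$ amounts
to splitting the contact distribution into two skew-orthogonal plane fields
$\Dcal_+$ and $\Dcal_-$, the characteristic distributions.

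The classification of the systems $(M,\Ecal)$ up to diffeomorphism goes back to
Lie. We refer to \cite{KLR} for a general account, to \cite{MVY} for the generic
hyperbolic case, and to \cite{Kushner} for linearization. Bryant, Griffiths and
Grossman \cite[Section 2.1]{BGG} attached two tensors $S_1,S_2$ to every
hyperbolic system. They proved that $S_2$ vanishes exactly for Euler--Lagrange
systems, and that both vanish exactly for the wave equation.

The condition $S_1=0$ was studied by Hu \cite{Hu}. The purpose of this article is
to give simpler proofs of the three main theorems of that paper. As in
\cite{Hu}, all systems are real analytic, and germs are taken at points near which
$S_2$ has constant rank. The first theorem is the following (see
Proposition~\ref{Degenerate} below).
\begin{quote}
\textbf{Theorem A.} \emph{The condition $S_1=0$ implies $\det S_2=0$.}
\end{quote}
Apart from the wave equation, then, $S_2$ has rank one. It is the product of two
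$1$-forms, whose failure to be integrable is measured by two relative invariants
$Q_1,Q_2$. Up to exchanging $\Dcal_+$ and $\Dcal_-$, this leads to three cases.
The central result is their generality (see Theorem~\ref{Generality} below).
\begin{quote}
\textbf{Theorem B.} \emph{Up to diffeomorphism, the germs of hyperbolic
Monge--Amp\`ere systems with $S_1=0$ and $S_2\ne0$ have exactly the following
generality.}
\[\renewcommand\arraystretch{1.1}
\begin{array}{c|l|l}
\mbox{I}  & Q_1=Q_2=0       & \mbox{$1$ function of $2$ variables}\\
\mbox{II} & Q_1\ne0,\ Q_2=0 & \mbox{$1$ function of $3$ variables}\\
\mbox{III}& Q_1,Q_2\ne0     & \mbox{$2$ functions of $3$ variables}
\end{array}
\]
\emph{The whole class $S_1=0$ depends on $2$ functions of $3$ variables.}
\end{quote}
The last theorem is about symmetry (see Theorem~\ref{Symmetry} below, which is
somewhat stronger).
\begin{quote}
\textbf{Theorem C.} \emph{Suppose that $S_1=0$ and $S_2\ne0$, and that the
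infinitesimal symmetries of $(M,\Ecal)$ span a subspace of dimension at least $4$
in every tangent space. Then $(M,\Ecal)$ is in Case I.}
\end{quote}

The proofs in \cite{Hu} reduce a $G$-structure case by case, and rely on
\textsc{Maple} to solve the compatibility conditions and to apply Cartan's test.
We instead integrate the structure equations before any case distinction is made.
The outcome (Theorem~\ref{NormalForm}) is that the systems with $S_1=0$ and
$S_2\ne0$ are exactly those generated by
\[
 \eD z-\alpha_+-\alpha_-\qquad\mbox{and}\qquad
 zH_x\,\ed x\w\ed y-\eD\alpha_\pm,
\]
in suitable local coordinates $(x,y,z,s,t)$, where
\[
 \eD=\ed+2H(x,y)\,\ed y\w{},\quad
 \alpha_+=s\,\ed x+F(x,y,s)\,\ed y,\quad
 \alpha_-=G(x,y,t)\,\ed x+t\,\ed y.
\]
The functions $H/x$, $F/s^2$ and $G/t^2$ are arbitrary, except that $H_x\neq0$.
Case I is $F=G=0$, Case II retains $F$, and Case III retains both $F$ and $G$.
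This accounts for the table in Theorem B.

Our starting point is the structure equations of \cite{BGG}, and no result of
\cite{Hu} is assumed. The identity $\ed\phi=2S$ and the quotient surface used
below appear in \cite[Section 4]{Hu} for Case I, which is integrated there by a
different calculation. We observe that both exist whenever $S_1=0$ and $S_2\ne0$,
and that they suffice to integrate all three cases. The link between $\ed\phi$
and $S_2$ also underlies the Euler--Lagrange criterion of \cite{BGG}. The
$2$-forms $S\pm\hat S$ of Section~\ref{SecTensors} are, up to conventions, the
Laplace forms of Kushner \cite{Kushner}.

\section{The invariant tensors $S_1$ and $S_2$}\label{SecTensors}

A \emph{hyperbolic Monge--Amp\`ere system} is an ideal $\Ecal$ on a $5$-manifold
$M$ that is locally of the form
$\<\omega^0,\omega^1\w\omega^2,\omega^3\w\omega^4\>$, for a coframe with
$\ed\omega^0\equiv\omega^1\w\omega^2+\omega^3\w\omega^4$ modulo $\omega^0$. Its
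characteristic distributions are
\begin{equation}\label{Char}
 \Dcal_+=\ker(\omega^0,\omega^3,\omega^4),\qquad
 \Dcal_-=\ker(\omega^0,\omega^1,\omega^2).
\end{equation}
The ideal $\Ecal$ and the unordered pair $\{\Dcal_+,\Dcal_-\}$ determine each other.

\begin{theorem}[{\cite[Section 2.1]{BGG}}]
The coframe can be chosen locally so that
\begin{equation}\label{BGGeq}
\begin{aligned}
\ed\omega^0&=-\phi_0\w\omega^0+\omega^1\w\omega^2+\omega^3\w\omega^4,\\
\ed\omega^1&=-\phi_1\w\omega^1-\phi_2\w\omega^2
   +\omega^0\w\big((V_1+V_5)\omega^3+(V_2+V_6)\omega^4\big),\\
\ed\omega^2&=-\phi_3\w\omega^1-\phi_4\w\omega^2
   +\omega^0\w\big((V_3+V_7)\omega^3+(V_4+V_8)\omega^4\big),\\
\ed\omega^3&=-\phi_5\w\omega^3-\phi_6\w\omega^4
   +\omega^0\w\big((V_8-V_4)\omega^1+(V_2-V_6)\omega^2\big),\\
\ed\omega^4&=-\phi_7\w\omega^3-\phi_8\w\omega^4
   +\omega^0\w\big((V_3-V_7)\omega^1+(V_5-V_1)\omega^2\big),
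\end{aligned}
\end{equation}
with $\phi_0=\phi_1+\phi_4=\phi_5+\phi_8$. The remaining freedom is to exchange
the pairs $(\omega^1,\omega^2)$ and $(\omega^3,\omega^4)$, and to multiply
$\omega^0$ by a nonvanishing function $\mu$ while transforming each pair by a
matrix of determinant $\mu$.
\end{theorem}

The two invariant tensors are represented by the matrices
\[
 S_1=\begin{pmatrix}V_1&V_2\\V_3&V_4\end{pmatrix},\qquad
 S_2=\begin{pmatrix}V_5&V_6\\V_7&V_8\end{pmatrix},
\]
whose ranks do not depend on the coframe. We shall work with the forms
\begin{gather*}
 \theta=\omega^0,\qquad \Omega_+=\omega^1\w\omega^2,\qquad
 \Omega_-=\omega^3\w\omega^4,\qquad \phi=\phi_0,\\
 S=V_7\,\omega^1\w\omega^3-V_5\,\omega^2\w\omega^3
   +V_8\,\omega^1\w\omega^4-V_6\,\omega^2\w\omega^4,
\end{gather*}
and with the operator $\eD=\ed+\phi\w{}$, whose square is $\ed\phi\w{}$. Note that
$S\w\Omega_\pm=0$. If $\hat S$ is built from $S_1$ as $S$ is built from $S_2$, then
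\eqref{BGGeq} gives
\[
 \eD\theta=\Omega_++\Omega_-,\qquad \eD\Omega_\pm=\theta\w(S\pm\hat S).
\]

\section{The $S_1=0$ case}\label{SecFirst}

From now on $S_1=0$, so that
\begin{equation}\label{Str}
 \eD\theta=\Omega_++\Omega_-,\qquad \eD\Omega_+=\eD\Omega_-=\theta\w S.
\end{equation}

\begin{prop}\label{Degenerate}
We have $\ed\phi=2S$ and $\det S_2=0$.
\end{prop}
\begin{proof}
Applying $\eD$ to the first equation gives $\theta\w(\ed\phi-2S)=0$. Thus
$\ed\phi=2S+\theta\w\beta$, with $\beta$ a combination of
$\omega^1,\dots,\omega^4$. Next,
\[
 0=\eD^2(\Omega_+-\Omega_-)=\theta\w\beta\w(\Omega_+-\Omega_-),
\]
which forces $\beta=0$. In particular $S$ is closed, and so
\[
 0=\eD(S\w\Omega_+)=\theta\w S\w S=-2\det(S_2)\,\theta\w\Omega_+\w\Omega_-.
 \qedhere
\]
\end{proof}

This proves Theorem A.

\begin{remark}\label{Canonical}
The forms in \eqref{Str} are obtained from $\theta,\Dcal_+,\Dcal_-$ by linear
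algebra and three differentiations. Indeed, by \eqref{BGGeq}, $\Omega_\pm$ has
kernel $\Dcal_\mp+[\Dcal_\mp,\Dcal_\mp]$ and agrees with $\ed\theta$ on
$\Dcal_\pm$. Then $\eD(\Omega_+-\Omega_-)=0$ determines $\phi$, and
$S=\frac12\ed\phi$. Rescaling the contact form has the effect
\begin{equation}\label{Scale}
 (\theta,\Omega_\pm,\phi,S)\mapsto(\mu\theta,\ \mu\Omega_\pm,\ \phi-\ed\mu/\mu,\ S).
\end{equation}
\end{remark}

Assume henceforth that $S_2\ne0$. As $S_2$ has rank one, we may choose the coframe
so that
\[
 S=\omega^1\w\omega^3,
\]
which fixes $\omega^1$ and $\omega^3$ up to scale. Now $\ed\omega^1$ vanishes
modulo $\omega^1,\omega^2$ by \eqref{BGGeq}, and modulo $\omega^1,\omega^3$ because
$\ed S=0$. Arguing likewise for $\omega^3$, we find functions $Q_1,Q_2$ with
\begin{equation}\label{Qdef}
 \ed\omega^1\equiv Q_1\,\omega^2\w\omega^3 \mod\omega^1,\qquad
 \ed\omega^3\equiv Q_2\,\omega^4\w\omega^1 \mod\omega^3.
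\end{equation}
These are the relative invariants of \cite{Hu} that define Cases I, II and III.

No information was lost in passing from \eqref{BGGeq} to \eqref{Str}.

\begin{lemma}\label{Converse}
Suppose that \eqref{Str} holds for some $1$-form $\phi$ and some coframe, with
$\theta=\omega^0$, $\Omega_+=\omega^1\w\omega^2$, $\Omega_-=\omega^3\w\omega^4$ and
$S=\omega^1\w\omega^3$. Then \eqref{BGGeq} holds with $\phi_0=\phi$, $V_7=1$ and all
other $V_i$ zero. In particular $S_1=0$ and $S_2\ne0$.
\end{lemma}
\begin{proof}
For $i=1,2$, differentiating $\omega^i\w\Omega_+=0$ gives
$\ed\omega^i\w\Omega_+=\omega^i\w\theta\w S$. Hence $\ed\omega^1\equiv0$ and
$\ed\omega^2\equiv\omega^0\w\omega^3$ modulo $\omega^1,\omega^2$, which provides
$\phi_1,\dots,\phi_4$. By \eqref{Str}, $(\phi_1+\phi_4-\phi)\w\Omega_+=0$. Adding a
multiple of $\omega^1$ to $\phi_1$ and a multiple of $\omega^2$ to $\phi_4$, we
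arrange $\phi_1+\phi_4=\phi$. In the same way $\ed\omega^3\equiv0$ and
$\ed\omega^4\equiv-\omega^0\w\omega^1$ modulo $\omega^3,\omega^4$, and we can
arrange $\phi_5+\phi_8=\phi$.
\end{proof}

\section{Integration of the structure equations}

\subsection{Markings}
The normal form is centered on one solution of the system.

\begin{definition}
A \emph{marking} at $o\in M$ consists of a nonzero covector $\theta_o$ annihilating
the contact hyperplane at $o$, and a germ $\iota:(\R^2,0)\to(M,o)$ such that
\[
 \iota_x\in\Dcal_+,\qquad \iota_y\in\Dcal_-,\qquad \iota^*S\ne0\ \mbox{ at }0.
\]
\end{definition}

Such a map satisfies $\iota^*\theta=\iota^*\Omega_\pm=0$. Markings exist at every
point, for either labeling of $\Dcal_\pm$. To see this, consider the integral plane
$\omega^0=\omega^2=\omega^4=0$ at $o$. In suitable contact coordinates it is a
$2$-jet satisfying a hyperbolic equation \eqref{MAE}. By the Cauchy--Kovalevskaya
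theorem it is therefore tangent to an integral surface. On this surface
$\omega^1\w\omega^3\neq0$, while $\omega^2$ and $\omega^4$ are multiples of
$\omega^1$ and $\omega^3$ respectively. It remains to choose coordinates $x,y$ on the
surface with $\ed x\w\omega^1=\ed y\w\omega^3=0$.

\subsection{The normal form}
By a \emph{triple} we mean germs $H(x,y)$, $F(x,y,s)$, $G(x,y,t)$ at the origin that
are divisible by $x$, $s^2$, $t^2$ respectively, with $H_x(0)\ne0$. Given a triple,
define forms on $(\R^5,0)$, with coordinates $(x,y,z,s,t)$, by
\begin{gather}
 \phi=2H\,\ed y,\quad S=H_x\,\ed x\w\ed y,\quad
 \alpha_+=s\,\ed x+F\,\ed y,\quad \alpha_-=G\,\ed x+t\,\ed y,\label{Data}\\
 \theta=\eD z-\alpha_+-\alpha_-,\qquad \Omega_\pm=zS-\eD\alpha_\pm.\label{Model}
\end{gather}
The \emph{model} of the triple is the ideal $\<\theta,\Omega_+,\Omega_-\>$, together
with $\iota(x,y)=(x,y,0,0,0)$ and $\theta_o=\ed z$.

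\begin{theorem}\label{NormalForm}
Every model is a marked hyperbolic Monge--Amp\`ere system with $S_1=0$ and
$S_2\ne0$. Conversely, every marked germ of such a system is isomorphic to the model
of exactly one triple.
\end{theorem}

We need a fiberwise Poincar\'e lemma. Let $(x,y):(M,o)\to(\R^2,0)$ be a submersion
with a section $\iota$. A form is \emph{semi-basic} if it involves only the
differentials $\ed x,\ed y$. It is \emph{basic} if, in addition, its coefficients
depend only on $x,y$.

\begin{lemma}\label{Poincare}
Let $\phi$ be a basic $1$-form with $\ed\phi\ne0$ at $o$, and let
$\eD=\ed+\phi\w{}$.
\begin{enumerate}[\rm(a)]
\item If a form $\beta$ and its derivative $\eD\beta$ are semi-basic, then $\beta$ is
basic. If also $\iota^*\beta=0$, then $\beta=0$.
\item If $\Theta$ is a $2$-form with $\eD\Theta=0$ and $\iota^*\Theta=0$, then
$\Theta=\eD\alpha$ for a unique semi-basic $1$-form $\alpha$ with $\iota^*\alpha=0$.
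\end{enumerate}
\end{lemma}
\begin{proof}
In (a), $\ed\beta$ is semi-basic, so the coefficients of $\beta$ are constant on the
fibers. This also gives the uniqueness in (b).

For existence, $\ed\phi\w\Theta=\eD^2\Theta=0$ shows that
$\Theta=\beta_1\w\ed x+\beta_2\w\ed y$. Wedging $\eD\Theta=0$ with $\ed y$ and with
$\ed x$ shows that $\beta_1$ and $\beta_2$ are closed on the fibers. Let $u_1,u_2$ be
their fiberwise primitives vanishing along $\iota$, and put
$\alpha=u_1\ed x+u_2\ed y$. Then $\Theta-\eD\alpha$ is semi-basic and is killed by
$\iota^*$. It is also killed by $\eD$, since $\ed\phi\w\alpha=0$. By (a) it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NormalForm}]
Start with a marked germ. Since $S$ is closed and of rank two, its kernel is a
foliation by $3$-manifolds transverse to $\iota$. Extend $x,y$ from the marked surface
so that they are constant on the leaves. Then $S=H_x\,\ed x\w\ed y$ for a unique
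$H(x,y)$ with $H(0,y)=0$. The form $\phi-2H\,\ed y$ is closed. By \eqref{Scale} there
is therefore a unique contact form $\theta$, equal to $\theta_o$ at $o$, for which
$\phi=2H\,\ed y$.

By \eqref{Str}, $\ed\theta\w S=0$, so $\theta$ is closed on the leaves. Let $z$ be its
leafwise primitive vanishing along $\iota$. Then
\[
 \eD(zS-\Omega_\pm)=(\ed z-\theta)\w S=0.
\]
Lemma~\ref{Poincare}(b) gives unique semi-basic forms $\alpha_\pm$ with
$\Omega_\pm=zS-\eD\alpha_\pm$ and $\iota^*\alpha_\pm=0$. The form
$\theta-\eD z+\alpha_++\alpha_-$ is semi-basic and is killed by $\iota^*$. It is also
killed by $\eD$, since $\eD^2z=2zS$. It therefore vanishes, and \eqref{Model} holds.

Define functions $s,F,G,t$ on $M$ by \eqref{Data}. They vanish on the marked surface,
so at its points
\[
 \theta=\ed z,\qquad \Omega_+=\ed x\w\ed s+\ed y\w\ed F,\qquad
 \Omega_-=\ed x\w\ed G+\ed y\w\ed t.
\]
As $\iota_y\in\ker\Omega_+$ and $\iota_x\in\ker\Omega_-$, we get $\ed F=\ed G=0$ at
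these points. Now $\theta\w\Omega_+\w\Omega_-\ne0$ says that $(x,y,z,s,t)$ are
coordinates near $o$. Throughout a neighborhood of $o$,
\[
 0=\Omega_+\w\Omega_+=2\,\ed x\w\ed s\w\ed y\w\ed F,
\]
so $F=F(x,y,s)$. Similarly $G=G(x,y,t)$. Both vanish to second order on the marked
surface. Thus $(H,F,G)$ is a triple, and the marked germ is its model.

Conversely, start with a triple. From \eqref{Model} and $\eD^2=2S\w{}$ we get
\[
 \eD\theta=\Omega_++\Omega_-,\qquad \eD\Omega_\pm=\ed z\w S=\theta\w S.
\]
Expanding the definitions gives
\begin{equation}\label{Factor}
\begin{aligned}
 \theta&=\ed z-(s+G)\,\ed x-(t+F-2Hz)\,\ed y,\\
 \Omega_+&=(\ed x+F_s\,\ed y)\w\big(\ed s+(H_xz+2Hs-F_x)\,\ed y\big),\\
 \Omega_-&=(\ed y+G_t\,\ed x)\w\big(\ed t-(H_xz+2HG+G_y)\,\ed x\big),\\
 S&=H_x(1-F_sG_t)^{-1}\,(\ed x+F_s\,\ed y)\w(\ed y+G_t\,\ed x).
\end{aligned}
\end{equation}
After rescaling the two factors of $\Omega_+$ by reciprocal functions, we have a
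coframe to which Lemma~\ref{Converse} applies. By \eqref{Factor}, $(\iota,\ed z)$ is
a marking. Finally, the construction in the first part of the proof involves no
choices, and applied to this model it returns $(H,F,G)$. Hence distinct triples have
non-isomorphic marked models.
\end{proof}

\section{Cases I, II and III}

\subsection{The three normal forms}
By \eqref{Factor}, $\omega^1$ is a nonvanishing multiple of $\ed x+F_s\,\ed y$. So
$\omega^1\w\ed\omega^1$ is a nonvanishing multiple of
$F_{ss}\,\ed x\w\ed s\w\ed y$, and by \eqref{Qdef} $Q_1$ is a nonvanishing multiple
of $F_{ss}$. Likewise $Q_2$ is a nonvanishing multiple of $G_{tt}$. Since $s^2$
divides $F$ and $t^2$ divides $G$, the three cases are
\begin{equation}\label{Cases}
 \mbox{I: }\ F=G=0;\qquad
 \mbox{II: }\ F_{ss}(0)\ne0,\ G=0;\qquad
 \mbox{III: }\ F_{ss}(0)\,G_{tt}(0)\ne0.
\end{equation}

\begin{remark}
In Case I, \eqref{Factor} is the system of the linear equation
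\[
 z_{xy}+2Hz_x+H_xz=0.
\]
Reversing $x$ in the marking if necessary, we may write $H=\Phi_y$ and
$H_x=\e^{2f}$. Replacing $z$ by $\e^{-\Phi-f}z$ then gives the form found in
\cite{Hu},
\[
 z_{xy}+(\Phi_y-f_y)z_x-(\Phi_x+f_x)z_y
 -\big[(\Phi_x+f_x)(\Phi_y-f_y)+f_{xy}\big]z=0.
\]
\end{remark}

\subsection{The generality}
By Theorem~\ref{NormalForm} and \eqref{Cases}, the marked germs in Cases I, II and
III are parametrized bijectively by one free function of two variables, together with
zero, one or two free functions of three variables. It remains to forget the marking.
We shall see that a marking is determined by two curves and a covector, so it involves
only functions of one variable and cannot affect the count.

To make this precise, call two germs \emph{$k$-equivalent} if a diffeomorphism makes
their pairs $\{\Dcal_+,\Dcal_-\}$ agree to order $k$ at the base point. For a class of
germs, let $d_k$ be the dimension of the set of $k$-equivalence classes.%
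\footnote{The sets, maps and equivalence relations on jet spaces that occur below are
semialgebraic. The quotients therefore have a dimension, which obeys the usual
inequalities for images and fibers; see \cite[Chapters 4 and 6]{vdD}.}
To say that the class depends on exactly \emph{$m$ functions of $n$ variables}, up to
diffeomorphism, means that
\[
 d_k=m\,\frac{k^n}{n!}+O(k^{n-1}).
\]
This is the growth expressed by a last nonzero Cartan character $s_n=m$, which is how
generality is computed in \cite{Hu}. Indeed, an involutive tableau leaves
$\sum_j s_j\binom{j+k-2}{k-1}$ Taylor coefficients free in degree $k$
\cite[Section 2.2]{Bryant}, and a bounded shift of $k$ does not change $m$ or $n$.

\begin{lemma}\label{Jets}
There is a constant $c$ such that the following holds for all $k>c$. Suppose that two
marked germs on $(\R^5,0)$ have the same $\theta_o$, and that their pairs
$\{\Dcal_+,\Dcal_-\}$ and their curves $\iota(x,0)$, $\iota(0,y)$ agree to order $k$.
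Then their triples agree to order $k-c$.
\end{lemma}
\begin{proof}
The labelings of $\Dcal_\pm$ match, because the vectors $\iota_x(0)$ do. Choose
coframes for the two germs that agree to order $k$, subject only to \eqref{Char}.
Differentiate $\omega^j(\iota_x)=0$ in $y$ for $j=0,3,4$, and $\omega^j(\iota_y)=0$ in
$x$ for $j=1,2$. This expresses all five components of $\iota_{xy}$ in terms of
$\iota_x$, $\iota_y$ and the $1$-jet of the coframe at $\iota$. By induction on the
order, the two maps $\iota$ agree to order $k$.

By Remark~\ref{Canonical} and the proof of Theorem~\ref{NormalForm}, the triple is
obtained from the coframe and the marking in a fixed number of steps. Each step is a
pointwise operation, a differentiation, an integration along a flow, or a composition
or inversion of maps. None of these lowers the order of agreement by more than one.
\end{proof}

\begin{theorem}\label{Generality}
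In Cases I, II and III respectively,
\[
 d_k=\frac{k^2}{2!}+O(k),\qquad d_k=\frac{k^3}{3!}+O(k^2),\qquad
 d_k=2\,\frac{k^3}{3!}+O(k^2).
\]
The last formula also holds for the whole class $S_1=0$.
\end{theorem}
\begin{proof}
Let $T_k$ be the space of $k$-jets of triples in the given case. By \eqref{Cases},
\[
 \dim T_k=\binom{k+1}{2}+\nu\binom{k+1}{3},
 \qquad \nu=0,1,2\ \mbox{ respectively}.
\]
By \eqref{Factor}, the $(k+1)$-jet of a triple determines the $k$-jet of its model. By
Theorem~\ref{NormalForm}, the set of $k$-equivalence classes is thus a quotient of
$T_{k+1}$.

Fix $\tau\in T_{k+1}$. For each $\tau'$ in its class, some $(k+1)$-jet of a
diffeomorphism $\psi$ carries the $k$-jet of the model of $\tau'$ to that of $\tau$.
Transport the marking by $\psi$. By Lemma~\ref{Jets}, the image of $\tau'$ in $T_{k-c}$
is determined by the $k$-jets of the two transported curves and by the transported
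covector, that is, by $10k+5$ numbers. So every class has dimension at most
$10k+5+\dim T_{k+1}-\dim T_{k-c}$, and
\[
 \dim T_{k-c}-(10k+5)\ \le\ d_k\ \le\ \dim T_{k+1}.
\]
The three formulas follow. Allowing all triples gives the same count as in Case III,
and the systems with $S_1=S_2=0$ add only the wave equation \cite{BGG}.
\end{proof}

This proves Theorem B.

\section{Analysis of symmetry}

Theorem C is an immediate consequence of the following statement.

\begin{theorem}\label{Symmetry}
Suppose that $S_1=0$, $S_2\ne0$, and $(Q_1,Q_2)$ is not identically zero. Then on some
nonempty open subset of $M$ the Lie algebra $\lie$ of infinitesimal symmetries has
dimension at most $3$.
\end{theorem}

We may assume that $Q_1\ne0$. We shrink the domain to a coordinate box whenever
convenient, so that each function of the system whose vanishing is in question is
either identically zero or nowhere zero.

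We use \eqref{Model}, with $\phi$ basic, but no longer insist on \eqref{Data}. We
regard $\alpha_+(x,y,s)$ and $\alpha_-(x,y,t)$ as two immersed curves in each cotangent
plane of the $(x,y)$-surface. The formulas \eqref{Model} survive a change of
coordinates on this surface and a reparametrization of the curves. They also survive
\begin{itemize}
\item a \emph{rescaling} \eqref{Scale} by a basic function $\mu$, with $z$ and
$\alpha_\pm$ multiplied by $\mu$;
\item a \emph{translation}
$(z,\alpha_+,\alpha_-)\mapsto(z+g,\ \alpha_++\gamma,\ \alpha_-+\eD g-\gamma)$, where
$\gamma$ is any basic $1$-form and $g$ is defined by $\eD\gamma=gS$.
\end{itemize}

Write $\alpha=\alpha_+$, and let a prime denote $\partial_s$. The condition $Q_1\ne0$
says that $\alpha'\w\alpha''\ne0$. As in the affine geometry of plane curves
\cite{Blaschke}, we choose the parameter $s$ so that $\alpha'\w\alpha''=S$. Then
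$\alpha'''=-\kappa\alpha'$ for a function $\kappa(x,y,s)$, the affine curvature.

\subsection{Infinitesimal symmetries}
Let $X\in\lie$. By \eqref{Scale} there is a function $\lambda$ with
\[
 L_X\theta=\lambda\theta,\qquad L_X\Omega_\pm=\lambda\Omega_\pm,\qquad
 L_X\phi=-\ed\lambda,\qquad L_XS=0.
\]
Hence $X$ projects to a vector field $\xi$ on the $(x,y)$-surface, $\lambda$ is basic,
and $\Lcal=L_X-\lambda$ commutes with $\eD$. Put $g=\Lcal z$ and
$\gamma_\pm=\Lcal\alpha_\pm$, and note that $\gamma_\pm$ are semi-basic. Applying
$\Lcal$ to \eqref{Model} gives
\begin{equation}\label{Gamma}
 \eD\gamma_\pm=gS,\qquad \gamma_++\gamma_-=\eD g.
\end{equation}
By Lemma~\ref{Poincare}(a), $g$ and $\gamma_\pm$ are basic. Moreover, \emph{$X$ is
determined by $\xi,\lambda,\gamma_+$}. For if these vanish, then $g=0$ and
$\gamma_-=0$ by \eqref{Gamma}, and so $Xz=Xs=Xt=0$.

The equation $L_X\alpha=\lambda\alpha+\gamma_+$ shows that $\sigma=Xs$ depends only on
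$x,y,s$. Differentiating it twice in $s$, we get
\[
 L_X\alpha'=(\lambda-\sigma')\alpha',\qquad
 L_X\alpha''=(\lambda-2\sigma')\alpha''-\sigma''\alpha'.
\]
Since $X$ preserves $\alpha'\w\alpha''$, we have $\sigma'=\frac23\lambda$, and hence
$\sigma''=0$. One more differentiation gives $L_X\alpha'''=-\lambda\alpha'''$. Thus
\begin{equation}\label{Weights}
 L_X\alpha'=\tfrac13\lambda\alpha',\qquad
 L_X\alpha''=-\tfrac13\lambda\alpha'',\qquad
 X\kappa=-\tfrac43\lambda\kappa.
\end{equation}
Theorem~\ref{Symmetry} follows from the next two propositions, each understood after
shrinking the domain.

\subsection{Nonzero affine curvature}

\begin{prop}
If $\kappa\ne0$, then $\dim\lie\le3$.
\end{prop}
\begin{proof}
Each $X\in\lie$ projects to $(x,y,s)$-space. If the projection is zero, then
$\lambda\alpha+\gamma_+=0$ for all $s$, so $\lambda=0$, $\gamma_+=0$ and $X=0$. A
vector field preserving a coframe is determined by its value at one point. It therefore
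suffices to find an $\lie$-invariant coframe on $(x,y,s)$-space.

By \eqref{Weights}, the forms
\[
 \eta^1=|\kappa|^{1/4}\alpha',\qquad \eta^2=|\kappa|^{-1/4}\alpha'',\qquad
 \phi-\tfrac34\,\ed\log|\kappa|
\]
are invariant. They are a coframe if $\kappa'\ne0$. If $\kappa'=0$, replace the third
by the unique $1$-form $\eta^3$ with
\[
 \ed\eta^1=\eta^3\w\eta^2,\qquad
 \ed\eta^2=-\operatorname{sgn}(\kappa)\,\eta^3\w\eta^1.
\]
It is $|\kappa|^{1/2}\ed s$ plus a semi-basic form, and it is invariant by uniqueness.
\end{proof}

\subsection{Parabolas}

\begin{prop}
If $\kappa=0$, then $\dim\lie\le3$.
\end{prop}
\begin{proof}
Now $\alpha''$ is basic. Choose $x,y$ with $\alpha''\w\ed y=0$ and $S=\ed x\w\ed y$,
and rescale so that $\phi=2x\,\ed y$. Write $\alpha''=r(x,y)\,\ed y$, where $r\ne0$.
After shifting $s$ by a basic function and making a translation,
\[
 \alpha=r^{-1}s\,\ed x+\tfrac12rs^2\,\ed y.
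\]
The field $\xi$ preserves $S$ and $\ker\ed y$, and $L_\xi\phi=-\ed\lambda$. Hence
\[
 \xi=a\,\partial_y-(xa_1+\tfrac12\lambda_1)\,\partial_x,\qquad
 a=a(y),\quad\lambda=\lambda(y),
\]
where $a_j$ and $\lambda_j$ denote $j$-th derivatives. Put
$N=xa_2+\frac12\lambda_2$, so that $L_X\ed x=-a_1\ed x-N\ed y$.

Write $\sigma=\frac23\lambda s+\sigma_0(x,y)$ and compare terms of degree zero in $s$.
The $\ed y$-part of the first equation in \eqref{Weights} gives $\sigma_0=r^{-2}N$, and
then $\gamma_+=\Lcal\alpha$ gives $\gamma_+=r^{-3}N\,\ed x$. In particular, $X$ is
determined by $a$ and $\lambda$. By \eqref{Gamma}, $\gamma_-=U\ed x+W\ed y$, where
\begin{equation}\label{UW}
 g=-(\partial_y+2x)(r^{-3}N),\qquad U=g_x-r^{-3}N,\qquad W=(\partial_y+2x)g.
\end{equation}

\emph{The condition from $\alpha_+$.} The second equation in \eqref{Weights} and its
$x$-derivative read
\begin{equation}\label{rEq}
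\begin{aligned}
 ar_y-(xa_1+\tfrac12\lambda_1)r_x+(a_1+\tfrac13\lambda)r&=0,\\
 ar_{xy}-(xa_1+\tfrac12\lambda_1)r_{xx}+\tfrac13\lambda r_x&=0.
\end{aligned}
\end{equation}
If $r_{xx}\ne0$, then for fixed $x$ these express $a_1,\lambda_1$ linearly in terms of
$a,\lambda$, and $\dim\lie\le2$.

Suppose that $r_{xx}=0$. Rescaling by a function $\mu(y)$ multiplies $r$ by
$\mu^{-1/3}$, and shifting $x$ by a function of $y$ restores $\phi=2x\,\ed y$. So we may
assume from the start that $r=1$ or $r=x+b(y)$. If $r=1$, then \eqref{rEq} gives
$\lambda=-3a_1$. If $r=x+b$, it gives $\lambda=0$ and $(ab)_y=0$, so that
$\dim\lie\le1$ unless $b=0$. Two possibilities remain, and \eqref{UW} evaluates to
\[\renewcommand\arraystretch{1.3}
\begin{array}{llll}
 \mbox{(i)} & r=x,\ \lambda=0, & N=xa_2, & U=2x^{-3}a_3+x^{-2}a_2;\\
 \mbox{(ii)}& r=1,\ \lambda=-3a_1, & N=xa_2-\frac32a_3, & U=\frac72a_3-5xa_2,
\end{array}
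\]
with $W=\frac32a_5+5xa_4+2x^2a_3-4x^3a_2$ in (ii). In both, $X$ is determined by $a$.
It suffices to find a nontrivial linear ODE of order at most $3$ satisfied by every
such $a$.

\emph{The condition from $\alpha_-$.} If the $\ed x$-coefficient of $\alpha_-$ is a
basic function $v$, then $\Lcal\alpha_-=\gamma_-$ gives $\xi v-(a_1+\lambda)v=U$. For
fixed $x$ this is an ODE of order exactly $3$.

Otherwise we may reparametrize so that $\alpha_-=t\,\ed x+K(x,y,t)\,\ed y$. The
$\ed x$-part of $\Lcal\alpha_-=\gamma_-$ gives $Xt=(a_1+\lambda)t+U$, and the
$\ed y$-part becomes
\begin{equation}\label{KEq}
 \xi K+K_t\big((a_1+\lambda)t+U\big)+(a_1-\lambda)K-Nt-W=0.
\end{equation}

In (i), the $t$-derivative of \eqref{KEq} has order at most $3$ in $a$. The coefficients
of $a_3$ and $a_2$ in it are $2x^{-3}K_{tt}$ and $x^{-2}K_{tt}-x$. They cannot both
vanish, since $x=r\ne0$.

In (ii), equation \eqref{KEq} has the form
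$\frac32a_5+5xa_4=\sum_{j\le3}C_j(x,y,t)\,a_j$, with
\[
 C_3=\tfrac72K_t+\tfrac32t-2x^2,\qquad C_2=\tfrac32K_x-5xK_t-xt+4x^3.
\]
Applying $\partial_t$ or $\partial_x^2$ gives an equation of order at most $3$. If both
were trivial, then $\partial_tC_3=\partial_x^2C_3=0$, so $K_{tt}=-\frac37$ and
$K_{txx}=\frac87$. We would also have $\partial_tC_2=0$, whereas
\[
 \partial_x\partial_tC_2=\tfrac32\cdot\tfrac87+5\cdot\tfrac37-1=\tfrac{20}7\ne0.
\]
Thus in both (i) and (ii), fixing suitable values of $x$ and $t$ yields the required
ODE.
\end{proof}

\end{document}
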